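\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\Per}{\operatorname{Per}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[The fourteenth width of the three-sphere]{The fourteenth width of the round three-sphere exceeds $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
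We prove that the 14th min-max width of the unit $3$-sphere is greater than $8\pi$. Together with earlier work, this completes the answer to a question of Marques-Neves: the widths strictly between $2\pi^2$ and $8\pi$ are exactly the 9th to the 13th. The proof rests on an isoperimetric inequality for sets that bisect every polynomial of degree at most two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The min-max \emph{$p$-widths} $\omega_1(M)\le\omega_2(M)\le\cdots$ of a closed Riemannian manifold $M$ were introduced by Gromov \cite{Gro88} as a nonlinear counterpart of the Laplace spectrum. They come from the topology of the space of mod $2$ boundaries of codimension one in $M$, whose cohomology ring is $\Z_2[\bar\lambda]$ by a theorem of Almgren \cite{Alm62}. A family of boundaries on which $\bar\lambda^p$ does not vanish is a \emph{$p$-sweepout}, and $\omega_p(M)$ is the infimum, over all $p$-sweepouts, of the largest area in the family. The growth of this sequence is governed by a Weyl law \cite{LMN18}, but its individual terms are hard to locate.

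For the unit $3$-sphere, the first four widths equal $4\pi$, the area of an equator. Using the solution of the Willmore conjecture \cite{MN14}, Nurser \cite{Nur16} proved that the next three equal $2\pi^2$, the area of the Clifford torus, and that $2\pi^2<\omega_9(S^3)<8\pi$. He also obtained $\omega_{13}(S^3)\le 8\pi$ from the family of all quadrics. Marques showed that $\omega_8(S^3)=2\pi^2$ (see \cite[\S1]{CL23}).

In \cite[\S9]{MN17}, Marques-Neves asked for which $p$ one has
\[
2\pi^2<\omega_p(S^3)<8\pi .
\]
The closest earlier result is that of Chu-Li \cite{CL23}, who used their strong multiplicity one theorem to prove $\omega_{13}(S^3)<8\pi$. They left open whether $\omega_{14}(S^3)<8\pi$ holds as well. We show that it does not.

\begin{thm}\label{thm:width}
The unit $3$-sphere satisfies $\omega_{14}(S^3)\ge 8.01\pi$.
\end{thm}

This determines the whole range in the question of Marques-Neves.

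\begin{cor}\label{cor:range}
We have $\omega_p(S^3)<8\pi$ for $p\le13$ and $\omega_p(S^3)>8\pi$ for $p\ge14$. Moreover,
\[
2\pi^2<\omega_p(S^3)<8\pi\quad\Longleftrightarrow\quad 9\le p\le 13 .
\]
\end{cor}

Precise lower bounds for widths usually come from realizing the width by a minimal hypersurface and then using a classification. This is how Chodosh-Mantoulidis \cite{CM23} found all the widths of the round $2$-sphere; for other computations, see \cite{AMN24,CG25,MK26}. In $S^3$ there are infinitely many embedded minimal surfaces of area below $8\pi$, among them the Lawson surfaces $\xi_{g,1}$, and we know of no classification of them. Our proof does not use minimal surfaces. We deduce Theorem \ref{thm:width} from the following inequality.

\begin{thm}[Isoperimetric inequality with vanishing moments]\label{thm:iso}
Let $\Omega\subset S^3$ be a set of finite perimeter such that
\begin{equation}\label{eq:bisect}
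\int_\Omega q=\int_{S^3\setminus\Omega}q
\end{equation}
for every polynomial $q$ on $\R^4$ of degree at most $2$. Then $\Per(\Omega)\ge 8.01\pi$.
\end{thm}

With only $q=1$ in \eqref{eq:bisect}, the best bound is $4\pi$, by the classical isoperimetric inequality. Theorem \ref{thm:iso} is also related to the Sturm-Hurwitz theorem, by which a function on the circle without low frequencies changes sign many times. Steinerberger \cite{Ste17} proved estimates of this kind in higher dimensions. For our purpose the numerical constant is essential.

\begin{rmk}
The number $8.01$ is not optimal, and we do not determine the value of $\omega_{14}(S^3)$. The best constant in Theorem \ref{thm:iso} is less than $9.04\pi$. Indeed, if $(1-c^2)^{3/2}=1/2$, then $\{x_4(x_4^2-c^2)>0\}$ satisfies \eqref{eq:bisect} and has perimeter $4\pi(1+2^{1/3})$.
\end{rmk}

\subsection{Main ideas}

\subsubsection{Theorem \ref{thm:width}}
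The polynomials of degree at most $2$ restrict to a space of dimension $14$ on $S^3$. The difference of the two sides of \eqref{eq:bisect} changes sign when $\Omega$ is replaced by its complement. So, by a Borsuk-Ulam argument, every $14$-sweepout contains the boundary of a set that satisfies \eqref{eq:bisect}. This is the mechanism behind the lower bounds of Gromov \cite{Gro88} and Guth \cite{Gut09}, except that we bisect polynomials instead of disjoint balls.

\subsubsection{Theorem \ref{thm:iso}}
Let $u$ equal $1$ on $\Omega$ and $-1$ elsewhere, and let $\phi(\theta)$ be the mean of $u(x)u(y)$ over all pairs of points at distance $\theta$. Let $\bar N=\Per(\Omega)/2\pi$. By Crofton's formula, $\bar N$ is the mean number of sign changes of $u$ on a great circle, and we want to show that it exceeds $4$. We combine three facts.
\begin{itemize}
\item By \eqref{eq:bisect}, $\phi$ is a convex combination of the functions $\sin(m\theta)/(m\sin\theta)$ with $m\ge4$.
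\item The function $\phi$ cannot decrease quickly: $-\pi\phi'\le\bar N$.
\item It cannot increase quickly near $\pi/2$. For $|\theta-\pi/2|\le\pi/12$,
\begin{equation}\label{eq:intro}
\frac\pi2\big(\phi'(\theta)+\phi'(\pi-\theta)\big)\le 2\bar N-6+\frac8\pi\int_0^\pi\phi .
\end{equation}
\end{itemize}
We integrate the two inequalities against explicit weights and test the result on each frequency $m\ge 4$. This follows the linear programming method of Delsarte-Goethals-Seidel \cite{DGS77}.

The positivity in the first fact is that of Schoenberg \cite{Sch42}. The second fact is the known relation between the perimeter and the Lipschitz constant of the covariogram, which goes back to Matheron; see Galerne \cite{Gal11} and, on Riemannian manifolds, Bleher-Brazke-Nill \cite{BBN26}. These two facts alone cannot give $\bar N>4$ (Remark \ref{rmk:fake}). The new ingredient is \eqref{eq:intro}. It uses that a great circle closes up: the sign changes are even in number, and the arcs between them have total length $2\pi$.

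\subsection{Organization}
In \S\ref{sect:prelim} we fix notation and state the results that we quote. In \S\ref{sect:corr} we establish the three facts above. Theorem \ref{thm:iso} is proved in \S\ref{sect:iso}, and Theorem \ref{thm:width} and Corollary \ref{cor:range} in \S\ref{sect:width}. The numerical estimates needed in \S\ref{sect:iso} are verified in \S\ref{sect:technical}; they can be checked by hand.

\part{Preparation work}

\section{Preliminaries}\label{sect:prelim}

\subsection{Notations}
\begin{itemize}
\item $\sigma$: the volume measure of the unit sphere $S^3\subset\R^4$, normalized to have total mass $1$. The spaces $L^1$ and $L^2$ refer to $\sigma$.
\item $\Per(\Omega)$: the perimeter of $\Omega\subset S^3$ in the round metric, without normalization.
\item $\bI_3(S^3;\Z_2)$: the sets of finite perimeter modulo null sets, with the $L^1$ topology.
\item $\cZ_2(S^3;\Z_2)$: the space of their mod $2$ boundaries, with the flat topology.
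\item $\bM$: the mass, so that $\bM(\partial\Omega)=\Per(\Omega)$.
\item $u_\Omega$: the function equal to $1$ on $\Omega$ and to $-1$ on $S^3\setminus\Omega$.
\item $\cQ$: the restrictions to $S^3$ of the polynomials of degree at most $2$. It is spanned by the spherical harmonics of degrees $0,1,2$, so $\dim\cQ=1+4+9=14$. Condition \eqref{eq:bisect} says that $u_\Omega\perp\cQ$.
\item $\chi_m$, for $m\ge1$: the zonal spherical harmonic of degree $m-1$,
\begin{equation}\label{eq:chi}
\chi_m(\theta)=\frac{\sin m\theta}{m\sin\theta}=\frac1m\sum_{j=0}^{m-1}\cos\big((m-1-2j)\theta\big).
\end{equation}
\end{itemize}

\subsection{$p$-width}
We use the following description of the space of cycles.

\begin{thm}[{\cite{Alm62}, \cite[\S5]{MN21}}]\label{thm:cover}
The space $\bI_3(S^3;\Z_2)$ is contractible, and $\partial:\bI_3(S^3;\Z_2)\to\cZ_2(S^3;\Z_2)$ is a two-sheeted covering with deck transformation $\Omega\mapsto S^3\setminus\Omega$. The cohomology ring of $\cZ_2(S^3;\Z_2)$ with $\Z_2$-coefficients is $\Z_2[\bar\lambda]$, where $\bar\lambda$ has degree $1$.
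\end{thm}

Since this covering is nontrivial, its first Stiefel-Whitney class is $\bar\lambda$.

\begin{defn}
A \emph{$p$-sweepout} is an $\bF$-continuous map $\Phi$ from a finite simplicial complex $X$ to $\cZ_2(S^3;\Z_2)$ with $\Phi^*(\bar\lambda^p)\ne0$. The \emph{$p$-width} $\omega_p(S^3)$ is the infimum of $\sup_{x\in X}\bM(\Phi(x))$ over all $p$-sweepouts.
\end{defn}

Here $\bF$ is the usual metric combining flat and varifold convergence. We will only use that sweepouts are continuous in the flat topology. The next results are needed for Corollary \ref{cor:range}, but not for Theorems \ref{thm:width} and \ref{thm:iso}.

\begin{thm}\label{thm:known}
The widths of the unit $3$-sphere satisfy:
\begin{enumerate}
\item $\omega_{13}(S^3)<8\pi$ \textup{(Chu-Li \cite[Theorem 1.1]{CL23})};
\item $\omega_7(S^3)=2\pi^2<\omega_9(S^3)$ \textup{(Nurser \cite{Nur16})};
\item $\omega_8(S^3)=2\pi^2$ \textup{(Marques, as recorded in \cite[\S1]{CL23})}.
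\end{enumerate}
\end{thm}

\subsection{Great circles}\label{sect:circles}
Let $(x,e)$ be an orthonormal pair in $\R^4$, distributed according to the $SO(4)$-invariant probability measure, and put
\[
\gamma(t)=x\cos t+e\sin t,\qquad t\in\R/2\pi\Z .
\]
We write $\E$ for the expectation. For each $s$, the circle $\gamma(\cdot+s)$ has the same law as $\gamma$, and the point $\gamma(s)$ has law $\sigma$.

If $\Omega$ has smooth boundary, then almost every $\gamma$ is transverse to $\partial\Omega$, and Crofton's formula \cite{San76} states that
\begin{equation}\label{eq:crofton}
\E\big[\#\{t:\gamma(t)\in\partial\Omega\}\big]=\frac{\Per(\Omega)}{2\pi}.
\end{equation}
The constant can be read off from a hemisphere.

We also use the standard fact that every set $\Omega$ of finite perimeter is an $L^1$-limit of sets $\Omega_j$ with smooth boundary such that $\Per(\Omega_j)\to\Per(\Omega)$. See \cite[Theorem 3.42]{AFP00}. The proof there, by mollification and the coarea formula, applies to $S^3$ if one mollifies over $SO(4)$.

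\section{Correlation functions}\label{sect:corr}

\subsection{Correlations on the sphere}

\begin{defn}
The \emph{correlation function} of a Borel set $\Omega\subset S^3$ is
\[
\phi_\Omega(\theta)=\E\big[u_\Omega(\gamma(0))\,u_\Omega(\gamma(\theta))\big],\qquad\theta\in[0,\pi].
\]
\end{defn}

Since $|u_\Omega|=1$, any two sets satisfy
\begin{equation}\label{eq:cont}
\sup_\theta|\phi_\Omega(\theta)-\phi_{\Omega'}(\theta)|\le2\|u_\Omega-u_{\Omega'}\|_{L^1}.
\end{equation}

\begin{lem}\label{lem:expand}
Let $a_m$ be the squared $L^2$-norm of the projection of $u_\Omega$ to the spherical harmonics of degree $m-1$. Then $\sum_{m\ge1}a_m=1$, and
\[
\phi_\Omega=\sum_{m\ge1}a_m\chi_m
\]
with uniform convergence on $[0,\pi]$. In particular, $\phi_\Omega$ is continuous.
\end{lem}

\begin{proof}
Let $M_\theta f(x)$ be the mean of $f(x\cos\theta+e\sin\theta)$ over the unit vectors $e\perp x$. By Jensen's inequality $M_\theta$ is a contraction of $L^2$, and $\phi_\Omega(\theta)=\langle u_\Omega,M_\theta u_\Omega\rangle$.

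Let $Y$ be a spherical harmonic of degree $m-1$. Its average over the rotations fixing $x$ is a zonal harmonic of the same degree, with value $Y(x)$ at $x$. Hence $M_\theta Y=\chi_m(\theta)Y$. The two identities now follow from Parseval's formula and $\|u_\Omega\|_{L^2}=1$. The convergence is uniform because $|\chi_m|\le1$.
\end{proof}

\subsection{Correlations on a circle}\label{sect:circle}
Let $v:\R/2\pi\Z\to\{1,-1\}$ be a step function with $N$ sign changes. The number $N$ is even. Put
\[
\bar v=\frac1{2\pi}\int_0^{2\pi}v(t)\,dt,\qquad
\phi_v(\theta)=\frac1{2\pi}\int_0^{2\pi}v(t)v(t+\theta)\,dt .
\]
The function $\phi_v$ is even and $2\pi$-periodic, so Fubini's theorem gives
\begin{equation}\label{eq:mean}
\frac1\pi\int_0^\pi\phi_v=\bar v^2 .
\end{equation}
If $N>0$, the sign changes cut the circle into $N$ arcs. Let $k(\theta)$ be the number of these arcs of length at most $\theta$. If $N=0$, let $k(\theta)=0$.

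\begin{lem}\label{lem:slope}
The function $\phi_v$ is Lipschitz, and for all but finitely many $\theta\in(0,\pi)$,
\[
-N\le\pi\phi_v'(\theta)\le 2k(\theta)-N .
\]
\end{lem}

\begin{proof}
If $N=0$, then $\phi_v\equiv1$. Otherwise, let $t_1<\dots<t_N$ be the sign changes, put $t_{N+1}=t_1+2\pi$, and let $\epsilon_i$ be the value of $v$ on $(t_i,t_{i+1})$. Then
\[
\phi_v(\theta)=\frac1{2\pi}\sum_{i=1}^N\epsilon_i\int_{t_i+\theta}^{t_{i+1}+\theta}v ,
\]
which is Lipschitz in $\theta$. Suppose that no $t_i+\theta$ is a sign change. As the $\epsilon_i$ alternate around the circle, differentiation gives
\[
\pi\phi_v'(\theta)=\sum_{i=1}^N\big(-\epsilon_i\,v(t_i+\theta)\big).
\]
Each term is $1$ or $-1$, and the $i$-th term is $-1$ whenever $t_{i+1}-t_i>\theta$.
\end{proof}

The next proposition is the source of \eqref{eq:intro}.

\begin{prop}\label{prop:key}
For all but finitely many $\theta\in[5\pi/12,\pi/2)$,
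\[
\frac\pi2\big(\phi_v'(\theta)+\phi_v'(\pi-\theta)\big)\le 2N-6+8\bar v^2 .
\]
\end{prop}

\begin{proof}
Put $K=k(\theta)+k(\pi-\theta)$. By Lemma \ref{lem:slope} the left side is at most $K-N$, so it suffices to prove
\[
K\le 3N-6+8\bar v^2 .
\]

\emph{Case $N\ge6$.} Here $K\le2N\le3N-6$.

\emph{Case $N=4$.} We claim that $K\le6$. This is clear if $k(\theta)\le2$. Otherwise, three arcs have length at most $\theta$. The fourth then has length at least $2\pi-3\theta$, which exceeds both $\pi-\theta$ and $\theta$ because $\theta<\pi/2$. So $K\le3+3$.

\emph{Case $N=2$.} We need $K\le8\bar v^2$. The longer arc has length at least $\pi$ and does not contribute to $K$. If the shorter arc has length $\ell$, then $|\bar v|=1-\ell/\pi$. If $K=2$, then $\ell\le\theta<\pi/2$, so $8\bar v^2>2$. If $K=1$, then $\ell\le\pi-\theta\le7\pi/12$, so $8\bar v^2\ge8(5/12)^2>1$. If $K=0$, there is nothing to prove.

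\emph{Case $N=0$.} Here $K=0$ and $\bar v^2=1$.
\end{proof}

\part{Main arguments}

\section{Proof of Theorem \ref{thm:iso}}\label{sect:iso}

\noindent\textbf{Part 1. The weights.}
Let $\tau=\pi/12$ and write $s_+=\max(s,0)$. On $[0,\pi]$, define
\[
e_j(\theta)=(\cos\theta-\cos j\tau)_+\qquad(j=1,2,3),
\]
and
\[
w=15e_3-10e_2-14e_1,\qquad h(\theta)=\frac{13}{2}\big(\sin\tau-|\cos\theta|\big)_+ .
\]
Both $w$ and $h$ are Lipschitz. The function $w$ is supported in $[0,\pi/4]$. The function $h$ is nonnegative, symmetric about $\pi/2$, and supported in $[5\pi/12,7\pi/12]$. Put
\[
W=\int_0^\pi w,\qquad H=\int_0^\pi h .
\]
We define a bounded linear functional on $C([0,\pi])$ by
\begin{equation}\label{eq:Lambda}
\Lambda(f)=w(0)f(0)+\int_0^\pi(w'-h')f-\frac{8H}{\pi^2}\int_0^\pi f .
\end{equation}
For Lipschitz $f$, integration by parts gives
\begin{equation}\label{eq:Lambda2}
\Lambda(f)=-\int_0^\pi wf'+\int_0^\pi hf'-\frac{8H}{\pi^2}\int_0^\pi f .
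\end{equation}
The coefficients of $w$ and $h$ were chosen to make the following two lemmas hold. Their proofs are given in \S\ref{sect:technical}.

\begin{lem}\label{lem:numbers}
We have $w\ge0$, and
\[
w(0)>2.5766,\qquad W<1.7276,\qquad 0.4378<H<0.4379 .
\]
\end{lem}

\begin{lem}\label{lem:freq}
For every integer $m\ge4$, we have $\Lambda(\chi_m)\ge w(0)-\frac3{32}$.
\end{lem}

\medskip
\noindent\textbf{Part 2. An inequality on each circle.}
Let $v$ be a step function as in \S\ref{sect:circle}, with $N$ sign changes. Since $w\ge0$, the lower bound in Lemma \ref{lem:slope} gives
\[
-\pi\int_0^\pi w\phi_v'\le WN .
\]
By the symmetry of $h$ and Proposition \ref{prop:key},
\begin{align*}
\pi\int_0^\pi h\phi_v'
&=\int_{5\pi/12}^{\pi/2}2h(\theta)\cdot\frac\pi2\big(\phi_v'(\theta)+\phi_v'(\pi-\theta)\big)\,d\theta\\
&\le H(2N-6+8\bar v^2).
\end{align*}
We insert both bounds in \eqref{eq:Lambda2}. By \eqref{eq:mean} the terms containing $\bar v^2$ cancel, and we obtain
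\begin{equation}\label{eq:onecircle}
\pi\Lambda(\phi_v)+6H\le(W+2H)N .
\end{equation}

\medskip
\noindent\textbf{Part 3. Averaging over great circles.}
We claim that every set $\Omega$ of finite perimeter, whether or not it satisfies \eqref{eq:bisect}, obeys
\begin{equation}\label{eq:general}
\pi\Lambda(\phi_\Omega)+6H\le(W+2H)\frac{\Per(\Omega)}{2\pi}.
\end{equation}

Suppose first that $\partial\Omega$ is smooth. For almost every $\gamma$, the function $v=u_\Omega\circ\gamma$ is a step function, and it changes sign exactly where $\gamma$ meets $\partial\Omega$. The invariance of the law of $\gamma$ under shifts gives $\E[\phi_v(\theta)]=\phi_\Omega(\theta)$ for every $\theta$. Hence $\E[\Lambda(\phi_v)]=\Lambda(\phi_\Omega)$ by \eqref{eq:Lambda} and Fubini's theorem. Taking the expectation of \eqref{eq:onecircle} and using \eqref{eq:crofton}, we get \eqref{eq:general}.

For general $\Omega$, take smooth approximations $\Omega_j$ as in \S\ref{sect:circles}. By \eqref{eq:cont} and the boundedness of $\Lambda$, both sides of \eqref{eq:general} pass to the limit. This proves the claim.

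\medskip
\noindent\textbf{Part 4. The vanishing moments.}
Now let $\Omega$ satisfy \eqref{eq:bisect}. Then $a_1=a_2=a_3=0$ in Lemma \ref{lem:expand}, and the remaining $a_m$ are nonnegative with sum $1$. By Lemmas \ref{lem:freq} and \ref{lem:numbers},
\[
\pi\Lambda(\phi_\Omega)=\pi\sum_{m\ge4}a_m\Lambda(\chi_m)\ge\pi\Big(w(0)-\frac3{32}\Big)>2.48285\,\pi>7.8 .
\]
Therefore \eqref{eq:general} and Lemma \ref{lem:numbers} give
\[
\frac{\Per(\Omega)}{2\pi}>\frac{7.8+6\cdot0.4378}{1.7276+2\cdot0.4379}=\frac{10.4268}{2.6034}>4.005 .
\]
Theorem \ref{thm:iso} follows. \qed

\begin{rmk}\label{rmk:fake}
The following example shows why Proposition \ref{prop:key} is needed. Let $f$ be the odd $\frac\pi2$-periodic function equal to $(1-4\theta/\pi)\sin\theta$ on $[0,\pi/4]$, and let $\phi^*=f/\sin\theta$. For $m=4j$,
\[
\int_0^{\pi/4}f(\theta)\sin m\theta\,d\theta=\frac{8m}{\pi(m^2-1)^2}\Big(1-\frac{(-1)^j}{\sqrt2}\Big)>0 .
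\]
As $\phi^*(0)=1$, it follows that $\phi^*$ is a convex combination of $\chi_4,\chi_8,\dots$. Also $\pi|(\phi^*)'|\le4$. So positivity and the Lipschitz bound are compatible with perimeter $8\pi$. However, $\int_0^\pi\phi^*=0$ and $(\phi^*)'(\pi/2)=1$, so $\phi^*$ violates \eqref{eq:intro} near $\pi/2$ when $\bar N=4$.
\end{rmk}

\section{Proof of Theorem \ref{thm:width}}\label{sect:width}

\begin{lem}\label{lem:BU}
For every $14$-sweepout $\Phi:X\to\cZ_2(S^3;\Z_2)$, there are $x\in X$ and $\Omega\in\bI_3(S^3;\Z_2)$ such that $\Phi(x)=\partial\Omega$ and $u_\Omega\perp\cQ$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:cover},
\[
\widetilde X=\{(x,\Omega)\in X\times\bI_3(S^3;\Z_2):\partial\Omega=\Phi(x)\}
\]
is a double cover of $X$ with first Stiefel-Whitney class $\Phi^*\bar\lambda$. Let $\Pi:L^2\to\cQ$ be the orthogonal projection. The map $\Omega\mapsto\Pi u_\Omega$ is continuous in the $L^1$ topology, and it changes sign when $\Omega$ is replaced by its complement.

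Suppose that $\Pi u_\Omega\ne0$ for all $(x,\Omega)\in\widetilde X$. Since $\dim\cQ=14$, the formula
\[
(x,\Omega)\mapsto\frac{\Pi u_\Omega}{\|\Pi u_\Omega\|_{L^2}}
\]
defines a continuous map $\widetilde X\to S^{13}$ that takes the deck transformation to the antipodal map. It descends to a map $F:X\to\RP^{13}$, and identifies $\widetilde X$ with the pullback under $F$ of the covering $S^{13}\to\RP^{13}$. Hence $\Phi^*\bar\lambda=F^*\alpha$, where $\alpha$ generates $H^1(\RP^{13};\Z_2)$. But then $\Phi^*(\bar\lambda^{14})=F^*(\alpha^{14})=0$, a contradiction.
\end{proof}

By Lemma \ref{lem:BU} and Theorem \ref{thm:iso}, every $14$-sweepout contains a cycle of mass at least $8.01\pi$. Taking the infimum over all $14$-sweepouts proves Theorem \ref{thm:width}. \qed

\begin{proof}[Proof of Corollary \ref{cor:range}]
The widths are non-decreasing in $p$. So the first assertion follows from Theorem \ref{thm:width} and Theorem \ref{thm:known}(1). By Theorem \ref{thm:known}(2), we have $\omega_p(S^3)\le2\pi^2$ for $p\le7$ and $\omega_p(S^3)>2\pi^2$ for $p\ge9$. The remaining index $p=8$ is excluded by Theorem \ref{thm:known}(3).
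\end{proof}

\section{Technical ingredients}\label{sect:technical}

\subsection{Proof of Lemma \ref{lem:numbers}}
We have $e_j(0)=1-\cos j\tau$ and $\int_0^\pi e_j=\sin j\tau-j\tau\cos j\tau$. The values are as follows, each with error less than $10^{-7}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
j&1&2&3\\ \hline
e_j(0)&0.0340742&0.1339746&0.2928932\\
\int_0^\pi e_j&0.0059403&0.0465502&0.1517464
\end{array}
\]
Thus $w(0)=2.57661$ and $W=1.72753$, with errors less than $10^{-5}$. Next,
\[
H=13\int_0^\tau(\sin\tau-\sin s)\,ds=13(\tau\sin\tau+\cos\tau-1).
\]
The last bracket equals $0.0336845$ with error less than $10^{-7}$, so $0.4378<H<0.4379$.

Finally, view $w$ as a piecewise linear function of $c=\cos\theta$. It vanishes for $c\le\cos3\tau$. On $[\cos3\tau,1]$ its successive slopes are $15$, $5$ and $-9$, so it is concave there. Its values at the two endpoints are $0$ and $w(0)>0$. Hence $w\ge0$. \qed

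\subsection{Proof of Lemma \ref{lem:freq}}
We first compute $\Lambda(\chi_m)$ from \eqref{eq:Lambda}. Since $e_j'=-\sin\theta$ on $(0,j\tau)$ and $e_j'=0$ on $(j\tau,\pi)$,
\[
\int_0^\pi e_j'\chi_m=-\frac1m\int_0^{j\tau}\sin m\theta\,d\theta=-\frac{1-\cos jm\tau}{m^2}.
\]
The derivative $h'$ equals $\frac{13}2\sin\theta$ on $(5\tau,6\tau)$ and $-\frac{13}2\sin\theta$ on $(6\tau,7\tau)$, and it vanishes outside $[5\tau,7\tau]$. So
\begin{align*}
-\int_0^\pi h'\chi_m&=\frac{13}{2m^2}\big(2\cos6m\tau-\cos5m\tau-\cos7m\tau\big)\\
&=\frac{13}{m^2}\cos(6m\tau)(1-\cos m\tau).
\end{align*}
By \eqref{eq:chi}, $\int_0^\pi\chi_m$ equals $\pi/m$ for odd $m$ and $0$ for even $m$. Since $\chi_m(0)=1$, we conclude that
\begin{equation}\label{eq:formula}
m^2\big(\Lambda(\chi_m)-w(0)\big)=
\begin{cases}
A(m)&\text{if $m$ is even},\\
A(m)-\frac{8H}{\pi}m&\text{if $m$ is odd},
\end{cases}
\end{equation}
where
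\begin{align*}
A(m)={}&(14+13\cos6m\tau)(1-\cos m\tau)\\
&+10(1-\cos2m\tau)-15(1-\cos3m\tau).
\end{align*}
We must show that the right side of \eqref{eq:formula} is at least $-3m^2/32$ for all $m\ge4$.

The function $A$ is even and has period $24$, so its values at the integers are determined by those at $0,\dots,12$. We list them, rounded down to two decimals. The value $A(4)=-3/2$ is exact.
\[
\begin{array}{c|ccccccc}
m&0&2&4&6&8&10&12\\ \hline
A(m)&0&-9.87&-1.5&6&55.5&-8.14&24
\end{array}
\]
\[
\begin{array}{c|cccccc}
m&1&3&5&7&9&11\\ \hline
A(m)&-2.58&-11.51&3.43&31.89&29.50&3.25
\end{array}
\]

\emph{Even $m$.} We need $A(m)\ge-3m^2/32$.
\begin{itemize}
\item For $m=4$, equality holds.
\item For $m=6,8$, we have $A(m)>0$.
\item For $m=10$, we have $A(m)\ge-8.14>-300/32$.
\item For $m\ge12$, we have $A(m)\ge-9.87>-13.5\ge-3m^2/32$.
\end{itemize}

\emph{Odd $m$.} By Lemma \ref{lem:numbers}, $8H/\pi<1.12$. So it suffices to show that
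\[
A(m)\ge r(m):=1.12\,m-\frac{3m^2}{32}.
\]
The function $r$ is decreasing on $[6,\infty)$.
\begin{itemize}
\item For $m=5$, we have $A(m)\ge3.43>3.25625=r(5)$.
\item For $7\le m\le19$, we have $m\equiv\pm5,\pm7,\pm9$ or $\pm11\pmod{24}$. Hence $A(m)\ge3.25>3.24625=r(7)\ge r(m)$.
\item For $m\ge21$, we have $A(m)\ge-11.51>-17>r(21)\ge r(m)$.
\end{itemize}
This covers every $m\ge4$. \qed

\end{document}
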